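\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\hi}{\mathrm{top}}
\newcommand{\Send}{\mathrm{Send}}
\newcommand{\Build}{\mathrm{Build}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Visit}{\mathrm{Visit}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Simpler External Memory Structure for Three-Sided Range Reporting
  and Top-$k$ Queries with Sublogarithmic Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A simpler proof is given of Brodal's theorem that $N$ planar points
  can be kept in $O(N/B)$ external memory blocks of size $B$, with
  updates in amortized $O(\frac{1}{\varepsilon B^{1-\varepsilon}}\log_B N)$
  IOs, 3-sided and top-$k$ queries of output size $K$ in amortized
  $O(\frac{1}{\varepsilon}\log_B N+K/B)$ IOs, and construction from
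  sorted input in $O(N/B)$ IOs. In our priority search tree a point is
  moved up by copying it and sending an ordinary buffered deletion
  down. Every update at a node then becomes at most one update at a
  child, and nothing ever has to be refilled. The substructures at the
  nodes are static, no nodes are split, no sampling structure is
  needed, and one counting lemma serves both kinds of query.
\end{abstract}

\section{Introduction}

We study a set $S$ of $N$ points in the plane that resides in external
memory and is accessed through four operations.
\begin{description}
\itemsep0pt
\item[$\mathrm{Insert}(p)$] Adds $p$ to $S$. If $p$ is present, any
  data attached to it is overwritten.
\item[$\mathrm{Delete}(p)$] Removes $p$ from $S$, if it is present.
\item[$\mathrm{Report}(x_1,x_2,y)$] Lists the points of $S$ in
  $[x_1,x_2]\times[y,\infty]$, in any order.
\item[$\mathrm{Top}(x_1,x_2,k)$] Lists, in any order, the $k$ highest
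  points of $S$ with $x$-value in $[x_1,x_2]$, or all of these points
  if there are fewer than $k$.
\end{description}
Brodal~\cite{b16} showed that updates can be made much cheaper than a
search in a B-tree while queries keep their optimal cost. Our aim is a
simpler proof of his theorem.

\subsection{Previous work}

In internal memory, 3-sided queries are handled by McCreight's priority
search tree~\cite{m85}. Arge, Samoladas and Vitter~\cite{asv99} gave an
external version with linear space, $O(\log_B N+K/B)$ IOs for a query
with $K$ answers, and $O(\log_B N)$ IOs for an update. For top-$k$
queries, the same space and query bounds were reached statically by
Afshani, Brodal and Zeh~\cite{abz11}, with amortized update cost
$O(\log_B^2 N)$ by Sheng and Tao~\cite{st12}, and with amortized update
cost $O(\log_B N)$ by Tao~\cite{t14}. Rahul and Tao~\cite{rt16} gave a
general reduction from top-$k$ queries to threshold and maximum
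queries, with bounds that hold in expectation.

\paragraph*{Buffered updates}

Updates become cheaper when they travel down a tree in batches, as in
Arge's buffer tree~\cite{a03} and in buffered B-trees of degree
$B^\varepsilon$~\cite{bf03}. Nekrich~\cite{n11} applied this to 3-sided
queries and obtained amortized update cost $O(1/B^\delta)$ for
$\delta\le\frac14$, provided that $B^\delta=\Omega(\log_B N)$. Brodal's
structure~\cite{b16} works for every block size and also answers
top-$k$ queries. We know of no other proof of his theorem.

\subsection{Model of computation}

We count IOs in the model of Aggarwal and Vitter~\cite{av88}, with
blocks of $B\ge2$ records and an internal memory of $M\ge2B$ records.
We let the memory hold a sufficiently large constant number of blocks.
This loses nothing: one can run the structure with a block size smaller
by a constant factor, and if $B$ is itself bounded by a constant, one
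can afford $O(1)$ IOs for each step. A suspended recursive call saves
$O(1)$ blocks of state on disk. In asymptotic bounds, $\log_B N$ and
$N/B$ are taken to be at least~1.

Coordinates are only compared. Ties in one coordinate are broken by the
other, so different points have different $x$-values and different
$y$-values. (Query bounds get $\pm\infty$ as their other coordinate.)
We write $\hi_m(X)$ for the $m$ highest points of $X$, or for $X$
itself if $|X|<m$.

We use two classical results without proof. Both are also used
in~\cite{b16}.
\begin{description}
\itemsep0pt
\item[Selection] The $k$ largest of $n$ records can be found in
  $O(1+n/B)$ IOs, by carrying out the algorithm of Blum et
  al.~\cite{bfprt73} with scans.
\item[Heap selection] In a binary tree with at least $r$ nodes, where
  no key exceeds the key of its parent, the $r$th largest key can be
  found deterministically in $O(r)$ time, given the root and
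  constant-time access from a node to its children
  (Frederickson~\cite{f93}; see~\cite{kkzz19} for a simpler algorithm).
\end{description}

\subsection{Our results}

We prove the following theorem, which is Theorem~1 of~\cite{b16}. It is
stated there for $\varepsilon\le\frac12$.

\begin{theorem}
\label{thm:main}
  Let $0<\varepsilon\le1$. There is a deterministic data structure of
  $O(N/B)$ blocks in which insertions and deletions take amortized
  $O(\frac{1}{\varepsilon B^{1-\varepsilon}}\log_B N)$ IOs, and 3-sided
  range reporting and top-$k$ queries take amortized
  $O(\frac{1}{\varepsilon}\log_B N+K/B)$ IOs. Here $N$ is the current
  size of the set and $K$ is the number of points returned. The
  structure can be built from $N$ points in $x$-sorted order in
  amortized $O(N/B)$ IOs.
\end{theorem}

The proof rests on two observations.

\emph{One update in, at most one update out.} In~\cite{n11,b16},
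updates flow down the tree, while a separate recursive process pulls
points up into sets that have become too small. We treat each child as
a structure for a set of its own, which the parent changes only by
sending it updates. To take a point from a child, the parent copies it
and sends the child a deletion. An insertion then causes at most one
insertion on the next level, and a deletion at most one deletion. The
refilling process and its amortization disappear, as does the need for
separate insertion and deletion buffers. Construction uses the same
deletions, so it needs no amortized analysis of its own. It also keeps
the tree balanced, so nodes are never split.

\emph{The cost of a query estimates its output.} We show that the
number of IOs a 3-sided query spends on reading is $\Theta(K/B)$, up to
an additive term of the order of the tree height. As a function of the
bottom side $y$, this number is a count of the keys at or above $y$ in
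a heap that is already implicit in the structure. So the lemma that
bounds the cost of a 3-sided query also yields the threshold for a
top-$k$ query. This replaces the sampling structure of~\cite{b16}, its
error analysis, and the separate counting argument for top-$k$ queries.

\paragraph*{Borrowed ideas}

Section~\ref{sec:index} is the sweep of Arge et al.~\cite{asv99}, which
we prove in the form we need. Rebuilding such a substructure at each
flush, and keeping its highest points at hand, goes back to
Nekrich~\cite{n11}. The closest precedent of the first observation is
in Tao~\cite{t14}, who analyzes explicit push-downs and pull-ups by
imaginary tokens that only descend. Here the tokens are real updates,
and they replace those procedures. Tao also rebuilds subtrees by moving
all points to the leaves and then working bottom-up, in the manner of
Floyd's heap construction~\cite{f64}. For partial and global rebuilding
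in general, see~\cite{o83}. From Brodal~\cite{b16} we keep two ideas:
queries push pending updates down, and heap selection finds an
approximate threshold of the kind used in~\cite{st12}.

\paragraph*{Outline of paper}

Section~\ref{sec:index} treats small static sets.
Section~\ref{sec:structure} defines the tree,
Section~\ref{sec:updates} its updates, and
Section~\ref{sec:rebuilding} its construction and rebuilding.
Sections~\ref{sec:3-sided} and~\ref{sec:top-k} cover the two queries.
Throughout, $\Delta=\lceil B^\varepsilon\rceil$, so $2\le\Delta\le B$.

\section{Static $O(B^{1+\varepsilon})$ structure}
\label{sec:index}

Each node of our tree holds a static \emph{index} of $O(\Delta B)$
points. The index comes with a set of \emph{walls}, each having a
\emph{position} (an $x$-value) and a \emph{height} (a $y$-value). A
wall \emph{enters} the range $[x_1,x_2]\times[y,\infty]$ if its
position is in $(x_1,x_2]$ and its height is at least $y$.

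\begin{theorem}
\label{thm:index}
  For an $x$-sorted set $P$ of $O(\Delta B)$ points, an index with
  $O(\Delta)$ walls can be built using $O(1+|P|/B)$ IOs and blocks,
  such that the following hold.
  \begin{enumerate}
  \itemsep0pt
  \item[(a)] The walls and $\hi_{2B}(P)$ can be read in $O(1)$ IOs.
  \item[(b)] At least $2B$ points of $P$ lie at or above the height of
    any wall.
  \item[(c)] If $s$ walls enter a 3-sided range $Q$, then $P\cap Q$ can
    be listed in $O(s+1)$ IOs, and
    \[ B(s-2)\;\le\;|P\cap Q|\;\le\;2B(s+1). \]
  \end{enumerate}
\end{theorem}

\paragraph*{Data structure}

Cut $P$ from left to right into groups of $2B$ points, the last one
possibly smaller. Put a wall at the first point of each group except
the first group. The standing walls divide the $x$-axis into
\emph{cells}, closed on the left and open on the right. The \emph{list}
of a cell consists of the $2B$ highest points of $P$ in it, or all of
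them if there are fewer. The \emph{value} of a standing wall is the
$2B$th largest $y$-value in its two adjacent cells together. It exists
because the left cell contains a full group.

Store the lists of the initial cells. Then, as long as a wall stands,
take down one of smallest value, let this value be its height, and
store the list of the merged cell. Old lists are kept. A catalog of
$O(\Delta)=O(B)$ records holds the walls in order of removal and the
addresses of all lists.

The new list and the at most two values that may change are each
determined by two lists. With the catalog and the values in memory, a
removal therefore takes $O(1)$ IOs, which gives the construction and
space bounds. The last list is $\hi_{2B}(P)$, which gives~(a).
Part~(b) holds by the definition of a height.

\paragraph*{3-sided reporting queries}

Let $Q=[x_1,x_2]\times[y,\infty]$. Cells only grow, so values never
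decrease, and walls are taken down in order of nondecreasing height.
Consider the moment when exactly the walls of height less than $y$ are
down.

Each cell at this moment is either initial, or was formed by a removal
at a height less than $y$. In both cases its list contains all its
points at or above $y$. Exactly $s+1$ cells meet $[x_1,x_2]$. We find
them in the catalog and read their lists, which gives the IO bound and
the upper bound in~(c). Also, every standing wall has value at least
$y$, so any two adjacent cells hold at least $2B$ points at or above
$y$. At least $s-1$ consecutive cells lie inside $[x_1,x_2]$. Pairing
them gives $|P\cap Q|\ge2B\lfloor(s-1)/2\rfloor\ge B(s-2)$. This proves
Theorem~\ref{thm:index}.

\section{The data structure}
\label{sec:structure}

For a set $X$ and a sequence $U$ of updates, let $X\oplus U$ be the
result of applying $U$ to $X$ in order. Let $w_\ell=B\Delta^{\ell+1}$.

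\paragraph*{Structure}

The structure is a tree with $L$ levels, with all leaves at level~0.
Each node has an $x$-interval, its \emph{slab}. The slab of the root is
the whole axis, and the slab of an internal node is partitioned among
its at most $2\Delta$ children. A node $v$ stores
\begin{itemize}
\itemsep0pt
\item an $x$-sorted set $P_v$ of points in its slab, with the index of
  Theorem~\ref{thm:index}, and
\item a \emph{buffer} $U_v$, which is a sequence of updates to points
  in its slab.
\end{itemize}
The node \emph{represents} the set $S_v$ given by
\[
  R_v=P_v\cup\bigcup_{c\text{ child of }v}S_c,
  \qquad S_v=R_v\oplus U_v .
\]
The root represents $S$. For a child $c$ of $v$, the \emph{head} $H_c$
is the part of $P_v$ in the slab of $c$. We call $c$ \emph{active} if
$|H_c|=2B$, and then its \emph{ceiling} $t_c$ is the smallest $y$-value
in $H_c$. The root has ceiling $+\infty$. The slabs, addresses and
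ceilings of the children take $O(1)$ blocks at $v$. An internal node
also has a \emph{counter} of the insertions it has received since it
was last built. The buffer and counter of the root stay in internal
memory.

\paragraph*{Invariants}

\begin{enumerate}
\itemsep0pt
\item Every buffer holds fewer than $B$ updates.
\item For every non-root node $c$ we have $|H_c|\le2B$. If $c$ is
  active, all points of $S_c$ are strictly below $t_c$. Otherwise
  $S_c=\emptyset$.
\item A node of level $\ell$ is created with at most $w_\ell$ points,
  and receives at most $w_\ell$ insertions during its lifetime.
\end{enumerate}
Invariant~2 says that, of the points of $R_v$ in the slab of a child
$c$, the $2B$ highest form $H_c$ and the others form $S_c$. It
constrains the represented set $S_c$, not the stored set $P_c$, which
may contain points above $t_c$ whose deletions are waiting in $U_c$. By
Invariant~2 for internal nodes and Invariant~3 for leaves,
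$|P_v|\le4\Delta B$. So a node fits in $O(\Delta)$ blocks.

\paragraph*{Reading the highest points}

If $|U|\le B$, then for every set $X$ and every $m$,
\begin{equation}
\label{eq:top}
  \hi_m(X\oplus U)=\hi_m\bigl(\hi_{m+B}(X)\oplus U\bigr).
\end{equation}
Indeed, $\hi_{m+B}(X)\oplus U$ is a subset of $X\oplus U$. A point in
the difference lies below $m+B$ points of $X$, and at least $m$ of
these are untouched by $U$.

By Invariant~2, $\hi_{2B}(R_v)=\hi_{2B}(P_v)$. Hence
$\hi_B(S_v)=\hi_B(\hi_{2B}(P_v)\oplus U_v)$, and by
Theorem~\ref{thm:index}(a) \emph{we can read $\hi_B(S_v)$ in $O(1)$
IOs}.

\section{Updates}
\label{sec:updates}

The procedure $\Send(v,U)$, where $|U|\le B$, replaces $S_v$ by
$S_v\oplus U$. It changes nothing outside the subtree of $v$. An update
to $S$ is sent to the root. For a node $v$ of level $\ell$ the steps
are as follows.
\begin{enumerate}
\itemsep0pt
\item[(\textit{i})] Append $U$ to $U_v$, and update the counter.
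\item[(\textit{ii})] If $v$ is internal and its counter exceeds
  $w_{\ell-1}$, \emph{rebuild} $v$ (Section~\ref{sec:rebuilding}). This
  preserves $S_v$, creates all proper descendants of $v$ anew, empties
  $U_v$, and resets the counter.
\item[(\textit{iii})] If $|U_v|\ge B$, \emph{flush} $v$: remove the $B$
  oldest updates from $U_v$, apply them to $R_v$, and build a new index
  for $P_v$.
\end{enumerate}
Since $|U_v|<2B$ after (\textit{i}), one flush restores Invariant~1.

\paragraph*{Flushing}

At a leaf we merge the $B$ updates into $P_v$. At an internal node we
handle each child $c$ separately. Let $X=H_c\cup S_c$, and consider in
order the flushed updates that fall in the slab of $c$, applying each
to $X$. Let $H$ and $H'$ be $\hi_{2B}(X)$ before and after one such
update. The remainder $X\setminus\hi_{2B}(X)$ changes by at most one
update, which we \emph{forward}:
\begin{itemize}
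\itemsep0pt
\item If an insertion pushes out a point $q\in H\setminus H'$, forward
  the insertion of $q$.
\item If a deletion lets in a point $q\in H'\setminus H$, forward the
  deletion of $q$.
\item If the updated point is in neither $H$ nor $H'$, forward the
  update itself.
\item In all other cases the remainder is unchanged, and nothing is
  forwarded.
\end{itemize}
To carry this out we need not know all of $X$. Before the first update
we read $\hi_{3B}(X)=H_c\cup\hi_B(S_c)$ in $O(1)$ IOs.
By~\eqref{eq:top}, this set determines all the successive sets $H'$.
The last of them is stored as the new head $H_c$, and the at most $B$
forwarded updates are passed to $c$ in one call of $\Send$. The new
$H_c$ and $S_c$ are then the $2B$ highest points and the remainder of
the updated $X$, so Invariant~2 holds.

\paragraph*{Analysis}

Everything follows from one property, which queries will also respect:
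\begin{quote}
  $(\ast)$ Each update that leaves a buffer gives rise to at most one
  update, of the same kind, sent to a child.
\end{quote}
Consider a child $c$ of a node $v$ of level $\ell$. It was created, with
at most $w_{\ell-1}$ points, when $v$ was last built, and $U_v$ was
empty then. By $(\ast)$ and step~(\textit{ii}), it receives at most
$w_{\ell-1}$ insertions before it is discarded. This proves Invariant~3
for all nodes but the root, which is treated in
Section~\ref{sec:rebuilding}.

Step~(\textit{i}) is free at the root. Elsewhere it takes $O(1)$ IOs,
which we count as work of the caller. A flush, without the flushes and
rebuildings it triggers below, thus takes at most $\alpha\Delta$ IOs
for a constant~$\alpha$. We pay with credits, each worth one IO. An
update sent to a node of level $\ell$ must bring
\[
  \alpha(\ell+1)\Delta/B \text{ credits if it is a deletion,}\qquad
  (\alpha+\beta)(\ell+1)\Delta/B \text{ if it is an insertion,}
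\]
where the constant $\beta$ is fixed in Section~\ref{sec:rebuilding}. On
arrival, an insertion deposits $\beta\Delta/B$ credits for the next
rebuilding of the node. Each of the $B$ updates in a flush pays
$\alpha\Delta/B$ credits, which covers the flush. By $(\ast)$, what an
update has left is what its forwarded update must bring. So an update
to $S$ costs amortized $O(L\Delta/B)$ IOs.

\section{Construction and rebuilding}
\label{sec:rebuilding}

To rebuild a node $v$ we list $S_v$ in $x$-order, discard the proper
descendants of $v$, and build $v$ from the list, keeping its level and
slab.

\paragraph*{Construction}

$\Build(v,X)$ makes a node $v$ of level $\ell$ represent a set $X$ of
at most $2w_\ell$ points, given as a range of an $x$-sorted array. The
buffer starts empty and the counter at zero. At a leaf, $P_v=X$.
Otherwise cut the range into $\max\{1,\lceil|X|/w_{\ell-1}\rceil\}\le2\Delta$
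pieces of at most $w_{\ell-1}$ points, without copying, and cut the
slab accordingly. Create and recursively build one child for each
piece. Then do the following twice for each child $c$: read
$\hi_B(S_c)$, add these points to the initially empty $H_c$, and send
their deletions to $c$. This establishes Invariant~2. In both cases,
finish by building the index of $P_v$.

\paragraph*{Listing}

$\List(v,Z)$ outputs $S_v\oplus Z$ in $x$-order, where $Z$ is an
$x$-sorted sequence of updates in the slab of $v$, empty in the first
call. Merge $P_v$ (viewed as insertions), $U_v$ (stably sorted by $x$)
and $Z$ into one $x$-sorted sequence $Z'$, breaking ties in this order.
Then $S_v\oplus Z=(\bigcup_c S_c)\oplus Z'$. At a leaf, output the
points whose last update in $Z'$ is an insertion. Otherwise, recurse on
the children from left to right, giving each its part of $Z'$.

\paragraph*{Analysis}

Let $v$ have level $\ell\ge1$, let its subtree have $n_j$ nodes at
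level $j$, and put
\[ \Phi(v)=\Delta\sum_{j=0}^{\ell}(j+1)\,n_j . \]
The subtree occupies $O(\Phi(v))$ blocks. Listing takes $O(\Phi(v))$
IOs, since each of the $O(\Delta B)$ records stored at a node of level
$j$ takes part in $j+1$ merges. Building the subtree takes $O(\Delta)$
IOs per node, and sends at most $2B$ deletions to each node. At level
$j$ these need $2\alpha(j+1)\Delta$ credits. By $(\ast)$ deletions cause
no insertions, and hence no rebuilding. So building also costs
$O(\Phi(v))$, credits included, with a constant that does not depend
on~$\beta$.

To bound $\Phi(v)$, let $A_u$ be the set of points with which a node
$u$ was created or which it has since received in insertions. A node
$u$ of level $j+1$ has at most $1+|A_u|/w_j$ children. A node gets
points only from its parent, so the sets $A_u$ on one level of the
subtree are disjoint subsets of $A_v$. Hence
$n_j\le n_{j+1}+|A_v|/w_j$, and summing a geometric series gives
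$n_j\le1+2|A_v|/w_j$. Since $\Delta\ge2$ and
$(\ell+1)^2=O(2^{\ell-1})$,
\begin{equation}
\label{eq:phi}
  \Phi(v)\le\Delta(\ell+1)^2+\frac{2|A_v|}{B}\sum_{j\ge0}\frac{j+1}{\Delta^j}
  =O\!\left(\frac{w_{\ell-1}+|A_v|}{B}\right).
\end{equation}
By Invariant~3, $|S_v|\le|A_v|\le2w_\ell$. Thus $\Build$ applies, and
rebuilding $v$ costs $O(w_\ell/B)$. When this happens, more than
$w_{\ell-1}$ insertions have made their deposits, for a total of at
least $\beta w_\ell/B$ credits. We choose $\beta$ large enough for this
to cover the cost.

\paragraph*{Global rebuilding}

Given $\bar N$ sorted points, we create and build a root of the least
level $\ell$ with $w_\ell\ge\bar N$. After
$B+\lfloor\bar N/2\rfloor\le w_\ell$ updates we list $S$ and start over
with a new root. This gives Invariant~3 for the root. Until then we have
$|A_{\mathrm{root}}|=O(\bar N+B)$ and $\bar N\le2N+2B$.

If $\ell\ge1$, then $w_{\ell-1}<\bar N$, so by~\eqref{eq:phi} the space,
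the construction cost and the listing cost are all $O(1+\bar N/B)$. If
$\ell=0$, the tree is one leaf and the same bounds are immediate.
Starting over therefore adds amortized $O(1/B)$ IOs to an update.
Finally, $\ell\ge1$ implies $\Delta^\ell<\bar N/B\le N+2$, so
\[ L=\ell+1=O\bigl(\tfrac1\varepsilon\log_B N\bigr). \]
This proves the space, construction and update bounds of
Theorem~\ref{thm:main}.

\section{3-sided range reporting queries}
\label{sec:3-sided}

Fix $[x_1,x_2]$, and let $Q=[x_1,x_2]\times[y,\infty]$, where
$y=-\infty$ is allowed. The root is \emph{relevant}. A child $c$ of a
relevant node is relevant if it is active, its slab meets $[x_1,x_2]$,
and $t_c\ge y$. For every other child $c$ of a relevant node,
$S_c\cap Q=\emptyset$ by Invariant~2.

The query calls $\Visit$ on the root. $\Visit(v)$ reports $S_v\cap Q$
and leaves $S_v$ unchanged.
\begin{enumerate}
\itemsep0pt
\item For each relevant child $c$, remove from $U_v$ the updates in the
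  slab of $c$ that are strictly below $t_c$, pass them in order to $c$
  by one call of $\Send$, and then call $\Visit(c)$.
\item Report $(P_v\oplus U_v)\cap Q$, using the index and holding $U_v$
  in memory.
\end{enumerate}
The points updated in step~1 are not in $P_v$ and are not mentioned by
the updates that stay behind. So $S_v$ is unchanged, and Invariant~2
and $(\ast)$ are respected. The moved updates take their credits along,
so any flush or rebuilding they trigger is paid for. After step~1, no
update in $U_v$ concerns a point of $S_c\cap Q$ for any child $c$.
Hence $S_v\cap Q$ is the disjoint union of $(P_v\oplus U_v)\cap Q$ and
the sets $S_c\cap Q$ of the relevant children, and the output is
correct.

\paragraph*{Analysis}

Let $n$ be the number of relevant nodes, and let $s$ be the total
number of walls of relevant nodes that enter $Q$. Put $W(y)=n+s$ and
$K(y)=|S\cap Q|$.

\begin{lemma}
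\label{lem:count}
  Whenever the invariants hold, $K(y)\le3B\,W(y)$ and
  $W(y)\le5K(y)/B+16L$.
\end{lemma}

\noindent\emph{Proof.}
Let $a=\sum_v|P_v\cap Q|$, summed over the relevant nodes. For relevant
$v$, the number $|S_v\cap Q|$ differs by at most $|U_v|<B$ from
$|P_v\cap Q|+\sum_c|S_c\cap Q|$, where $c$ ranges over the relevant
children. Summing over $v$ gives $|K(y)-a|\le Bn$. Summing
Theorem~\ref{thm:index}(c) gives
\[ B(s-2n)\le a\le2B(s+n). \]
Thus $K(y)\le a+Bn\le3B\,W(y)$, and $K(y)\ge a-Bn\ge B(s-3n)$.

On each level, at most two relevant nodes have a slab containing $x_1$
or $x_2$. Every other relevant node is an active child with its slab
inside $[x_1,x_2]$ and its ceiling at least $y$, so its head
contributes $2B$ to $a$. Hence $a\ge2B(n-2L)$ and $K(y)\ge B(n-4L)$.
Combining the two lower bounds,
\[ W(y)=(s-3n)+4(n-4L)+16L\le5K(y)/B+16L. \tag*{$\Box$} \]

Once $\Visit(v)$ has begun, the query no longer changes $P_v$, its
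index, or the slabs and ceilings of the children of $v$. The visited
nodes are therefore exactly the relevant nodes of the structure that
the query leaves behind. By Theorem~\ref{thm:index}(c), the work not
paid for by credits is $O(W(y))$ IOs, with $W(y)$ measured in that
structure. By Lemma~\ref{lem:count} this is $O(L+K/B)$, as claimed in
Theorem~\ref{thm:main}.

\section{Top-$k$ queries}
\label{sec:top-k}

By Lemma~\ref{lem:count}, a threshold $\bar y$ with
\[ W(\bar y)\ge r:=\lceil5k/B\rceil+16L \]
has $K(\bar y)\ge k$. We find the largest such threshold by heap
selection, without modifying the structure.

Consider the nodes that are relevant for $y=-\infty$. For each such
node $v$, form a list $\Lambda_v$ of \emph{keys}: the heights of its
walls with position in $(x_1,x_2]$, and the ceilings of its relevant
children, sorted in nonincreasing order. The list can be computed in
$O(1)$ IOs. The ceiling $+\infty$ of the root is one more key.

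Every key $z$ in $\Lambda_v$ is less than $t_v$. Indeed, $P_v$ has at
least $2B$ points at or above $z$, by Theorem~\ref{thm:index}(b) or by
the definition of a ceiling. One of these points is untouched by $U_v$,
so it belongs to $S_v$ and lies below $t_v$.

The keys therefore form a heap-ordered binary tree $\mathcal T$ with
root $+\infty$. The left child of a key is its successor in its list,
and the right child of a ceiling $t_v$ is the first key of $\Lambda_v$.
We do not store $\mathcal T$, since a child can be found in $O(1)$ IOs
when it is needed. By the heap order, one of the nodes $v$ considered
is relevant for $y$ exactly when $t_v\ge y$, and only then can
$\Lambda_v$ have a key at or above $y$. So \emph{$W(y)$ is the number
of keys of $\mathcal T$ that are at least $y$}.

The query has three steps.
\begin{enumerate}
\itemsep0pt
\item Traverse $\mathcal T$ until $r$ keys have been seen. If there are
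  fewer, let $\bar y=-\infty$. Otherwise let $\bar y$ be the $r$th
  largest key, found by heap selection with $O(1)$ IOs per step.
\item Compute $Y=\mathrm{Report}(x_1,x_2,\bar y)$.
\item Return $\hi_k(Y)$, using selection.
\end{enumerate}

\paragraph*{Analysis}

Either $\bar y=-\infty$ and $Y$ has all points in the $x$-range, or
$W(\bar y)\ge r$ and $|Y|\ge k$. In both cases the answer is correct,
and its size is $K=\min\{k,|Y|\}$. Here and below, $W$ refers to the
structure before step~2.

For every $y'>\bar y$ we have $W(y')<r$, and so $K(y')<3Br$ by
Lemma~\ref{lem:count}. If $|Y|\ge2$, take $y'$ to be the second
smallest $y$-value in $Y$, so that $K(y')=|Y|-1$. Thus in all cases
$|Y|\le3Br=O(k+BL)$, and hence $|Y|=O(K+BL)$.

Step~1 takes $O(\min\{r,W(-\infty)\})=O(W(\bar y))$ IOs, which is
$O(L+|Y|/B)$ by Lemma~\ref{lem:count}. Steps~2 and~3 take amortized
$O(L+|Y|/B)$ IOs as well. The total is
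$O(L+K/B)=O(\frac1\varepsilon\log_B N+K/B)$. This completes the proof
of Theorem~\ref{thm:main}.

\end{document}
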